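\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ph}{\varphi}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A short proof of rank-metric instability of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bachner's theorem that irreducible lattices in higher rank semisimple Lie groups are not uniformly $\CC$-stable in the rank metric. An argument in linear algebra shows that, over any field, a group with irreducible representations of unbounded dimension is not uniformly stable. The Borel density theorem provides such representations for lattices. Neither superrigidity nor central characters are needed, and the assumptions of higher rank and irreducibility can be dropped.
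\end{abstract}

\maketitle

\section{Introduction}

A stability problem in the sense of Ulam \cite{Ulam} asks whether a map that nearly respects multiplication can be corrected to a homomorphism. The answer is sensitive to the way errors are measured. For the operator norm, the basic positive result is the following.

\begin{thm*}[Kazhdan \cite{Kazhdan}]
Let $\delta<\frac1{200}$. A map from an amenable group to the unitary group of a Hilbert space that is multiplicative up to $\delta$ in the operator norm is uniformly within $2\delta$ of a unitary representation.
\end{thm*}

In finite dimensions, stability in the operator norm also holds for many higher rank lattices, by work of Burger, Ozawa and Thom \cite{BOT} and of Glebsky, Lubotzky, Monod and Rangarajan \cite{GLMR}.

\medskip

Here errors are measured by the \emph{normalized rank} $\rk(A)=\frac1n\rank(A)$ of an $n\times n$ matrix over a field $F$, as in \cite{AP}. Call $\ph:\Gamma\to GL_n(F)$ a \emph{$\delta$-representation} of the group $\Gamma$ if
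\[
\rk\big(\ph(\gamma_1)\ph(\gamma_2)-\ph(\gamma_1\gamma_2)\big)\le\delta\qquad\forall\gamma_1,\gamma_2\in\Gamma,
\]
and for two maps $\ph,\psi:\Gamma\to GL_n(F)$ put
\[
d^{strict}(\ph,\psi)=\max_{\gamma\in\Gamma}\,\rk\big(\ph(\gamma)-\psi(\gamma)\big).
\]
The group is \emph{uniformly $F$-stable} if each $\varepsilon>0$ admits a $\delta>0$, independent of $n$, such that every $\delta$-representation $\ph$ has $d^{strict}(\ph,\psi)\le\varepsilon$ for some representation $\psi$ of the same dimension.

Our purpose is to give a simple proof of the following theorem. It is due to Bachner \cite[Theorem 1.1]{Bachner} when $G$ is defined over $\mathbb{Q}$ and has rank at least $2$, and $\Gamma$ is irreducible.

\begin{thm}\label{thm:lattices}
No lattice $\Gamma$ in a nontrivial connected linear semisimple real Lie group $G$ without compact factors is uniformly $\CC$-stable.
\end{thm}

We deduce it from a statement about arbitrary groups and fields.

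\begin{thm}\label{thm:general}
Suppose that a group $\Gamma$ has an irreducible representation of dimension $n+1\ge2$ over $F$. Then there is a $\frac9n$-representation $\ph:\Gamma\to GL_n(F)$ such that
\[
d^{strict}(\ph,\psi)\ge\frac12-\frac5{2n}
\]
for every representation $\psi:\Gamma\to GL_n(F)$. In particular, a group with irreducible $F$-representations of unbounded finite dimension is not uniformly $F$-stable.
\end{thm}

The map $\ph$ is essentially the one in \cite{Bachner}: one coordinate is deleted from an irreducible representation $\rho$. Becker and Chapman \cite{BC} earlier used the deletion of a point in the same way for permutations. The work lies in showing that no representation $\psi$ is close to $\ph$. In \cite{Bachner} this is done by extending $\psi$ virtually to a Lie group through Margulis' arithmeticity and superrigidity theorems, differentiating, and comparing central characters by Harish-Chandra's theorem. We show instead that two representations at distance less than $\frac12$, one of them irreducible, are isomorphic (Proposition \ref{prop:rigidity}). Since $\psi\oplus1$ is reducible, it must be far from $\rho$.

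\medskip

The closest earlier work on this step concerns almost invariant subspaces. Wagner \cite{Wagner} showed that a subspace at bounded distance from all its translates is at bounded distance from an invariant one. Kazhdan and Polishchuk \cite{KP} made this effective and applied it to graphs of operators, as we do. Polishchuk and Ryan \cite{PR} recently obtained a linear bound, which implies our Lemma \ref{lem:subspace}. For a finite orbit they take the largest minimizer of a submodular function \cite[Theorem 3.1]{PR}, and our proof uses the same extremal argument. For infinite orbits they use the CAT(0) geometry of orthoscheme complexes and a Jung inequality \cite[Section 4]{PR}, or a multi-level optimization over probability measures \cite[Section 5]{PR}. The new observation in Lemma \ref{lem:subspace} is that the finite argument works directly for every linear group, once the sum over the orbit is replaced by a sum over Zariski components. None of the results in this paragraph is used below.

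\medskip

For completeness, Section \ref{sec:Lie} gives a brief proof of the second main result of \cite{Bachner}, obtained independently by Bauer, Blachar and Greenfeld \cite{BBG}. The definitions are recalled there, and that section plays no role in the proof of Theorem \ref{thm:lattices}.

\begin{thm}\label{thm:Lie}
No nonzero finite-dimensional semisimple real Lie algebra is flexibly uniformly $\CC$-stable.
\end{thm}

\section{Preliminaries and first observations}

All group representations are finite-dimensional. We use the subadditivity of rank, and its consequence
\begin{equation}\label{eq:product}
\rank(AB-A'B')\le\rank(A-A')+\rank(B-B'),
\end{equation}
which comes from $AB-A'B'=(A-A')B+A'(B-B')$.

\subsection{Compressions}

A corner of an invertible matrix may be singular, so deleting a coordinate requires a small correction.

\begin{lem}\label{lem:compression}
For every representation $\rho:\Gamma\to GL_{n+1}(F)$ there is a $\frac9n$-representation $\ph:\Gamma\to GL_n(F)$ with
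\[
\rank\big(\rho(\gamma)-(\ph(\gamma)\oplus1)\big)\le3\qquad\forall\gamma\in\Gamma.
\]
\end{lem}

\begin{proof}
The upper left $n\times n$ corner of $\rho(\gamma)$ has rank at least $n-1$. Adding a suitable matrix of rank at most $1$ therefore makes it invertible; let $\ph(\gamma)$ be the result. We pass from $\rho(\gamma)$ to $\ph(\gamma)\oplus1$ by making this correction, changing the last row, and changing the last column. This gives the bound $3$. Since $\rho$ is multiplicative, \eqref{eq:product} gives $\rank\big(\ph(\gamma_1)\ph(\gamma_2)-\ph(\gamma_1\gamma_2)\big)\le3+3+3$.
\end{proof}

\subsection{The Zariski topology}\label{subsec:Zariski}

Let $E$ be a finite-dimensional vector space over $F$ and let $\Gamma\le GL(E)$. The closed sets of the Zariski topology on $\Gamma$ are those defined by polynomial equations in the matrix entries. We need two standard facts.
\begin{enumerate}
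\item[(Z1)] The topology is Noetherian by Hilbert's basis theorem, so $\Gamma$ has finitely many irreducible components. Left translations are homeomorphisms, and hence permute them.
\item[(Z2)] If $C$ is a component and $X,D\le E$ are subspaces, then $\dim(X\cap\gamma D)$ attains its minimum over $\gamma\in C$ on a nonempty open subset of $C$. Indeed, it is the nullity of the map $D\to E/X$ induced by $\gamma$, and a lower bound on the rank of this map is the nonvanishing of some minor. As $C$ is irreducible, any two such open subsets meet.
\end{enumerate}

\subsection{Lattices in semisimple Lie groups}

Our only input on lattices is the following theorem \cite{Borel}; see also \cite[Section 4.5]{Morris}.

\begin{thm*}[Borel density]
Let $\Gamma$ be a lattice in a connected linear semisimple real Lie group $G$ without compact factors. In a continuous finite-dimensional complex representation of $G$, every $\Gamma$-invariant subspace is $G$-invariant.
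\end{thm*}

\begin{cor}\label{cor:large}
A lattice $\Gamma\le G$ as in Theorem \ref{thm:lattices} has irreducible complex representations of unbounded dimension.
\end{cor}

\begin{proof}
Let $\g$ be the Lie algebra of $G$, and let $\sigma$ be the sum of the $m\ge1$ positive roots of $\g_\CC$. For $k\ge1$, the irreducible $\g_\CC$-module of highest weight $k\sigma$ has dimension $(2k+1)^m$ by Weyl's formula \cite[\S24.3]{Humphreys}. Since $k\sigma$ lies in the root lattice, this module integrates to the adjoint group of $\g_\CC$, and so to $G$. It is irreducible under $G$ because $\g$ spans $\g_\CC$, and hence under $\Gamma$ by Borel density.
\end{proof}

\section{Irreducible representations and lattices}

\subsection{Rigidity of irreducible representations}

\begin{lem}\label{lem:subspace}
Let $E$ be a finite-dimensional vector space, $\Gamma\le GL(E)$, and $D\le E$ a subspace with $2\dim(D\cap\gamma D)>\dim D$ for all $\gamma\in\Gamma$. Then some $\Gamma$-invariant subspace $X\le E$ satisfies $2\dim(X\cap D)>\dim X$.
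\end{lem}

\begin{proof}
Let $C_1,\dots,C_k$ be the irreducible components of $\Gamma$. For a subspace $X\le E$ put
\[
m_i(X)=\min_{\gamma\in C_i}\dim(X\cap\gamma D),\qquad f(X)=\sum_{i=1}^k\big(2m_i(X)-\dim X\big).
\]
By assumption $f(D)>0$, and by (Z1) $f(gX)=f(X)$ for all $g\in\Gamma$.

Given $X$, $Y$ and $i$, use (Z2) to choose one $\gamma\in C_i$ that attains both $m_i(X+Y)$ and $m_i(X\cap Y)$. The subspaces $X\cap\gamma D$ and $Y\cap\gamma D$ intersect in $X\cap Y\cap\gamma D$, and their sum lies in $(X+Y)\cap\gamma D$. Hence
\[
m_i(X+Y)+m_i(X\cap Y)\ge\dim(X\cap\gamma D)+\dim(Y\cap\gamma D)\ge m_i(X)+m_i(Y).
\]
Since $\dim(X+Y)+\dim(X\cap Y)=\dim X+\dim Y$, we get
\begin{equation}\label{eq:super}
f(X+Y)+f(X\cap Y)\ge f(X)+f(Y).
\end{equation}

The function $f$ takes finitely many values. Among the subspaces maximizing it, choose $X$ of largest dimension. For $g\in\Gamma$ the subspace $gX$ is also a maximizer, and then so is $X+gX$, by \eqref{eq:super}. Thus $X+gX=X$, and $X$ is invariant. It follows that $m_i(X)=\dim(X\cap D)$ for every $i$, so
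\[
k\big(2\dim(X\cap D)-\dim X\big)=f(X)\ge f(D)>0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:rigidity}
Let $\rho,\pi:\Gamma\to GL_N(F)$ be representations, with $\rho$ irreducible. If $d^{strict}(\rho,\pi)<\frac12$, then $\rho$ and $\pi$ are isomorphic.
\end{prop}

\begin{proof}
Let $\Gamma$ act on $V=F^N$ by $\rho$ and on $W=F^N$ by $\pi$, and let $D=\{(v,v)\mid v\in F^N\}$ be the diagonal of $V\oplus W$. For every $\gamma\in\Gamma$,
\[
\dim(D\cap\gamma D)=\dim\ker\big(\rho(\gamma)-\pi(\gamma)\big)>N/2.
\]
Lemma \ref{lem:subspace}, applied to the image of $\Gamma$ in $GL(V\oplus W)$, gives a subrepresentation $X\le V\oplus W$ with $\dim X<2\dim(X\cap D)$. Since $V\cap D=0$,
\[
\dim(X\cap V)\le\dim X-\dim(X\cap D)<\dim(X\cap D)\le N.
\]
As $V$ is irreducible, $X\cap V=0$, so the projection $X\to W$ is injective. Also $X\cap D\ne0$, so the projection $X\to V$ is nonzero, and therefore surjective. Since $\dim V=\dim W$, both projections are isomorphisms of representations.
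\end{proof}

\subsection{Non-stability of lattices}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\rho:\Gamma\to GL_{n+1}(F)$ be irreducible, and take $\ph$ from Lemma \ref{lem:compression}. If $\psi:\Gamma\to GL_n(F)$ is a representation, then $\psi\oplus1$ is reducible, so it is not isomorphic to $\rho$. By Proposition \ref{prop:rigidity}, some $\gamma\in\Gamma$ has $\rank\big(\rho(\gamma)-(\psi(\gamma)\oplus1)\big)\ge\frac{n+1}2$. Therefore
\[
\rank\big(\ph(\gamma)-\psi(\gamma)\big)\ge\frac{n+1}2-3=\frac{n-5}2,
\]
which is the required bound. If $n$ can be taken arbitrarily large, stability fails for every $\varepsilon<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattices}]
Combine Corollary \ref{cor:large} with Theorem \ref{thm:general}.
\end{proof}

\subsection{Remarks}

Theorem \ref{thm:general} also applies, over $\CC$, to every finitely generated residually finite group $\Gamma$ that is not virtually abelian. This parallels a result of Akhtiamov and Dogon \cite{AD} for the Hilbert--Schmidt norm. Indeed, suppose the irreducible complex representations of $\Gamma$ had bounded dimension. By Jordan's theorem, each one with finite image would have abelian image on a subgroup of index at most some fixed $J$. The intersection $\Lambda$ of all subgroups of index at most $J$ has finite index. Its commutator subgroup would be killed by all these representations, and they separate the elements of $\Gamma$. So $\Lambda$ would be abelian, a contradiction.

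The map $\ph$ becomes close to $\rho$ once one extra dimension is allowed. Our argument therefore says nothing about the question, raised in \cite{Bachner}, of whether higher rank lattices are \emph{flexibly} stable.

\section{Semisimple Lie algebras}\label{sec:Lie}

A $\delta$-representation of a real Lie algebra $\g$ is a linear map $\ph:\g\to\mathfrak{gl}_n(\CC)$ with $\rk\big([\ph(x),\ph(y)]-\ph([x,y])\big)\le\delta$ for all $x,y\in\g$. To compare it with a map $\psi:\g\to\mathfrak{gl}_N(\CC)$, pad the smaller matrices with zeros and set
\[
d^{flex}(\ph,\psi)=\frac{\max_{x\in\g}\rank\big(\ph(x)-\psi(x)\big)}{\min(n,N)}.
\]
Flexible uniform $\CC$-stability is defined as in the introduction, using $d^{flex}$ and allowing any $N$.

As in \cite{Bachner}, we truncate a module of polynomial growth whose central character does not occur in finite dimensions. The proof is shortened by using only the Casimir element.

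\begin{proof}[Proof of Theorem \ref{thm:Lie}]
Let $x_1,\dots,x_d$ and $y_1,\dots,y_d$ be bases of $\g$ that are dual for the Killing form, and let $\Omega=\sum_ix_iy_i\in U=U(\g_\CC)$. This element is central. It acts by a nonnegative scalar on each finite-dimensional irreducible module \cite[\S22]{Humphreys}, so $\Omega+1$ is invertible on every finite-dimensional module. By the Poincar\'e--Birkhoff--Witt theorem, degrees add under multiplication in $U$. Hence $M=U/U(\Omega+1)$ is a nonzero module, on which $\Omega$ acts as $-1$.

Let $M_k\le M$ be the image of the elements of degree at most $k$, and let $n_k=\dim M_k$. As $1\le n_k\le(k+1)^d$, we have $n_{k-2}/n_k\to1$ along a subsequence. Choose a linear projection $p:M\to M_k$ and put $\ph_k(x)v=p(xv)$ for $v\in M_k\cong\CC^{n_k}$. For $v\in M_{k-2}$ we have $\ph_k(x)v=xv$ and $\ph_k(x)\ph_k(y)v=xyv$. Thus $\ph_k$ is a $(1-n_{k-2}/n_k)$-representation.

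Let $\psi$ be any finite-dimensional representation, and pad $\ph_k$ and $\psi$ to a common size; $\psi$ remains a representation. The matrix
\[
T=\sum_{i=1}^d\big(\psi(x_i)\psi(y_i)-\ph_k(x_i)\ph_k(y_i)\big)
\]
agrees on $M_{k-2}$ with the invertible operator $\psi(\Omega)+1$. By \eqref{eq:product},
\[
n_{k-2}\le\rank T\le2d\,n_k\,d^{flex}(\ph_k,\psi).
\]
Along the subsequence, the defect of $\ph_k$ therefore tends to $0$, while its distance from every representation is at least $n_{k-2}/(2dn_k)\to\frac1{2d}$.
\end{proof}

\end{document}
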